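# SLOW SPIN FLUCTUATIONS AND VANISHING QUASIPARTICLE WEIGHT IN THE LIGHTLY DOPED HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the real-frequency spin and one-electron spectra of the two-dimensional Hubbard model at doping $\delta$, in the thermodynamic limit. The spin fluctuations are concentrated at frequencies of order $t^2/U+\delta t$ or less. At every momentum other than $(\pi,\pi)$, the quasiparticle weight vanishes as $\delta$ and $t/U$ tend to zero in any order. Neither a Fermi liquid nor any magnetic order is assumed.

In the layered cuprates, NMR and neutron scattering reveal slow antiferromagnetic (AF) spin fluctuations, and photoemission reveals broad lines with a weak quasiparticle band. Bulut [1] found both features in the square-lattice Hubbard model,

$$H=-t\sum_{\langle xy\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}\big)+U\sum_x n_{x\uparrow}n_{x\downarrow},$$

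by analytic continuation of Monte Carlo data for $U=8t$ and $\delta=1/8$ on an $8\times8$ lattice. Later simulations reach larger sizes and lower temperatures [2]. Approximate theories predict a quasiparticle residue $Z$ that vanishes with $\delta$ [3] or, for one hole, with $t/U$ [4].

Much less is known exactly. Sum rules fix the zone-averaged weight for adding an electron to the lower Hubbard band [5], but they do not make $Z$ small at a given momentum. The phase-string argument for $Z=0$ treats one hole [6]. The recent proofs of the Mott gap [7] and of Néel order [8] concern half filling. We know of no proof that $Z$ becomes small at nonzero doping. Here we give one (Theorems 2 and 3). We also bound the frequency of the spin fluctuations (Theorem 1), and show that a narrow band can carry appreciable weight only if the spins are correlated (Theorem 4).

We consider any translation-invariant equilibrium state of $K=H-\mu\sum_xn_x$ on $\mathbb Z^2$. Such a state minimizes the free energy per site and satisfies the KMS condition, or the ground-state condition at $T=0$ [9]. Thermodynamic limits of Gibbs states on tori are examples. We represent the state by a vector $\psi$ with $K\psi=0$. The density is $1-\delta$, the entropy per site is $\mathfrak s$, and we assume $\delta\ge0$, $\mu\le U/2$ and $0\le T\le t$. We write

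$$\epsilon=\delta+t/U,\qquad \mathbf Q=(\pi,\pi).$$

The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants.

In the proofs we set $t=1$ and multiply $c_{x\sigma}$ by $(-1)^{x_1+x_2}$. This reverses the sign of the hopping and moves the electron momentum $\mathbf Q$ to $0$. Let $h_x,s_x,d_x$ project onto an empty, a singly occupied and a doubly occupied site (a doublon). For a permutation $\pi$ of finitely many sites, let $V_\pi$ be ${\rm sgn}\,\pi$ times the unitary that fixes the vacuum and sends $c_{x\sigma}$ to $c_{\pi x,\sigma}$. We write $V_{xy}$ for a transposition and put $V_{xx}=1$. The hopping on a bond $b=\langle xy\rangle$ is then

$$Y_b=\mathcal D_b-h_x-h_y+Y_b^d+Y_b^++Y_b^-,\qquad \mathcal D_b=h_x+h_y-(h_xs_y+s_xh_y)V_{xy}\ge0 .$$

Here $Y_b^d$ moves a doublon and has norm 1, while $Y_b^\pm$ create and annihilate a doublon–hole pair and have norm 2. For a rectangle $B$ put

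$$K_B=\sum_{b\subset B}Y_b+\sum_{x\in B}\big[Ud_x+\mu(1-n_x)\big],\qquad \mathcal E_B=\sum_{b\subset B}\mathcal D_b+\sum_{x\in B}d_x .$$

**Lemma 1.** *For $U\ge32$,*

$$K_B\ge\sum_{b\subset B}\mathcal D_b+\sum_{x\in B}\Big[(\mu-4)(1-n_x)+\frac U2d_x\Big]-\frac{128|B|}U. \tag{1}$$

*Moreover $\langle d_x\rangle\lesssim1/U$ and $\ln2-\mathfrak s\lesssim\epsilon/T$. If $\epsilon$ and $T$ are small, then*

$$\Delta:=(4-\mu)_+\lesssim\delta+\sqrt{1/U+T}. \tag{2}$$

*Proof.* We have $Y_b^d\ge-(d_x+d_y)$. By the Schwarz inequality, $Y_b^++Y_b^-\ge-\frac U{16}(d_x+d_y)-\frac{64}U$. Summing and using $h_x=1-n_x+d_x$ gives (1).

The free energy per site is therefore at least $(\mu-4)\delta+\frac U2\langle d_x\rangle-128/U-T\mathfrak s$, where $\mathfrak s\le\ln4$. A fully polarized Fermi sea with hole density $\delta'$ has free energy $(\mu-4)\delta'+O(\delta'^2)$. The choice $\delta'=\delta$ bounds $\langle d_x\rangle$, and $\delta'=2\delta+\sqrt{1/U+T}$ gives (2). A product state with random spins, hole density $\delta$ and no doublons has free energy at most $\mu\delta-T(1-\delta)\ln2$. This gives the bound on $\mathfrak s$. ∎

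We begin with the magnetic spectrum. Let $m=n_{0\uparrow}-n_{0\downarrow}$ and $\langle m(\tau)m\rangle=\int e^{-i\omega\tau}S(\omega)\,d\omega$. Thus $S(\omega)$ is the zone average of the dynamical structure factor, and its total weight is $1-O(\epsilon)$.

**Theorem 1.** *For all $\Omega>0$ and $0\le T\le t$,*

$$\int_{|\omega|>\Omega}S(\omega)\,d\omega\lesssim\frac{t^2/U+\delta t}{\Omega}.$$

The structure factor is positive, so the bound also controls the weight in any fixed neighborhood of $\mathbf Q$. For $\Omega<T$ the $f$-sum rule gives a bound that is larger by a factor $T/\Omega$. At $T\sim t$ it yields only the scale $\sqrt\epsilon\,t$. The same square root appears in known low-density speed limits [10].

*Proof.* Since $\|[K,m]\|\lesssim1$, the weight is $\lesssim\min(1,\Omega^{-2})$. This settles the cases where $\epsilon$ is not small or $\Omega>U$.

Otherwise write $[K,m]=I^0+I^++I^-$, according to the change in the number of doublons. Put $X=m-(I^+-I^-)/U$, which is Hermitian. Then $[K,X]=I^0+O(1/U)$ in norm. Let $\Theta$ project onto the configurations with a hole or a doublon at $0$ or at a neighbor of $0$. Then $I^0=\Theta I^0\Theta$, and $\langle\Theta\rangle\lesssim\epsilon$ by Lemma 1.

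Let $\nu$ be the spectral measure of $K$ in $X\psi$. Since $m$ commutes with $\Theta$, detailed balance gives

$$\int_0^\infty\omega\,(1-e^{-\omega/T})\,\nu(d\omega)=\langle X[K,X]\rangle\lesssim\epsilon .$$

Hence $\nu(|\omega|>\max(\Omega,T))\lesssim\epsilon/\Omega$.

For $T>0$ consider also $u(\tau)=\int e^{-\omega/2T}e^{-i\omega\tau}\nu(d\omega)$. With $\mathcal J$ the modular conjugation,

$$u'(\tau)=-i\big\langle \mathcal JX(\tau)\mathcal J\psi,\,[K,X]\psi\big\rangle .$$

The bounded operator $\mathcal JX(\tau)\mathcal J$ commutes with $\Theta$, so $\Theta$ can be made to act on both vectors. Therefore $|u'|\lesssim\langle\Theta\rangle+1/U\lesssim\epsilon$, and

$$\int(1-\cos\omega\tau)\,e^{-\omega/2T}\,\nu(d\omega)\lesssim\epsilon\tau .$$

Averaging over $0\le\tau\le2/\Omega$ gives $\nu(\Omega\le|\omega|\le T)\lesssim\epsilon/\Omega$. Replacing $X$ by $m$ costs $O(U^{-2})\lesssim\epsilon/\Omega$. ∎

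We turn to the one-electron spectrum. For either spin, define $A(\mathbf p,\omega)$ by

$$\int A(\mathbf p,\omega)\,e^{-i\omega\tau}d\omega=\sum_xe^{-i\mathbf p\cdot x}\langle\{c_x(\tau),c_0^\dagger\}\rangle .$$

Frequencies are measured from the Fermi level, and integrals over intervals include any delta functions at the endpoints. Put

$$W(\mathbf p,\Omega)=\int_{-\Omega}^{\Omega}A(\mathbf p,\omega)\,d\omega,\qquad N(E,\Omega)=\int\frac{d^2p}{(2\pi)^2}\int_{E-\Omega}^{E+\Omega}A(\mathbf p,\omega)\,d\omega .$$

The residue of a quasiparticle pole at the Fermi level is at most $W(\mathbf p,0)$. We measure the uniform spin fluctuations by $S_0=\sup_\Gamma|\Gamma|^{-1}\langle|\sum_{x\in\Gamma}\mathbf S_x|^2\rangle$, where $\Gamma$ runs over squares. It may be infinite.

**Theorem 2.** *For every $\mathbf p$ and $\Omega\ge0$,*

$$W(\mathbf p,\Omega)\lesssim\Big[\epsilon^{1/7}+(\Omega/t)^{1/2}+(T/t)^{1/4}\Big]\min\Big\{\frac1{|\mathbf p-\mathbf Q|},\ \sqrt{1+S_0}\Big\}.$$

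In particular, the ground-state residues at $(\pi/2,\pi/2)$ and $(\pi,0)$ are $O(\epsilon^{1/7})$. No large Fermi surface keeps a finite residue as $\epsilon\to0$. The same holds at $\mathbf Q$ if $S_0$ stays bounded, as one expects for short-range AF correlations. On average over the zone we obtain Gutzwiller's linear law.

**Theorem 3.** *At $T=0$, for all $\Omega\ge0$,*

$$N(0,\Omega)\lesssim\delta+\sqrt{t/U}+\Omega/t .$$

*This is sharp in $\delta$. There is a constant $C$ such that $N(0,C\delta t)\asymp\delta$ whenever $\delta$ is small and $\delta\ge\sqrt{t/U}$.*

Thus a band that lies within $\Omega$ of the Fermi level on a fixed fraction of the zone has mean weight $Z\lesssim\delta+\sqrt{t/U}+\Omega/t$. The last theorem applies throughout the lower Hubbard band.

**Theorem 4.** *If $|E+\mu|\le5t$, then*

$$N(E,\Omega)\lesssim(\ln2-\mathfrak s)_+^{1/3}+\frac1{\ln\big(2+t/(\Omega+\epsilon t)\big)} .$$

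*The first term is $O\big((\epsilon t/T)^{1/3}\big)$.*

At small $\epsilon$, a narrow band of appreciable weight therefore requires that correlations have removed part of the spin entropy. None exists when $T$ is far above the spin scale $\epsilon t$ of Theorem 1.

The mechanism behind Theorems 2 and 3 is as follows. By (2), the Fermi level cannot lie far below the top of the bare band. A hole with such an energy must have a momentum near $\mathbf Q$ and a locally ferromagnetic environment.

All the weights are at most 1. We may therefore assume that $\epsilon$ and $\Omega$ are small, and in Theorem 2 that $T$ is small. Let $a_{x\sigma}=c^\dagger_{x\sigma}h_x$ fill a hole. These operators anticommute on different sites, and $\{a_{x\sigma},a_{x\sigma}^\dagger\}\le1$. Hence

$$\Big\|\sum_xu_xa_{x\sigma}\Big\|\le\|u\|_2,\qquad \sum_\sigma a^\dagger_{x\sigma}a_{y\sigma}=\begin{cases}2h_x,&x=y,\\ h_xs_yV_{xy},&x\ne y.\end{cases}\tag{3}$$

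For a vector $\xi$ put $\rho_x=\|h_x\xi\|^2$ and $F(x,y)=\|h_x(1-V_{xy})\xi\|^2$. Since $h_xV_{xy}=V_{xy}h_y$,

$$2\,{\rm Re}\,\langle\xi,h_xV_{xy}\xi\rangle=\rho_x+\rho_y-F(x,y).\tag{4}$$

**Lemma 2.** *For a rectangle $\Gamma$ with sides between $3$ and $3R$,*

$$\sum_{x,y\in\Gamma}F(x,y)\lesssim R^4\langle\xi,\mathcal E_\Gamma\xi\rangle .$$

*Proof.* First take a $2\times3$ block $G$. A null vector of $\mathcal E_G$ has no doublons and no adjacent holes, and it is invariant under the moves of a hole. Any two holes can be moved together, so it has at most one hole.

In the one-hole sector the $V_\pi$ permute a suitable configuration basis without signs. Moving the hole around the two squares generates the alternating group on the five electrons. That group is transitive on spin configurations of fixed $S^z$. A one-hole null vector is therefore invariant under every $V_\pi$, as in Nagaoka's theorem [11].

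It follows that $h_z(1-V_\pi)$ annihilates $\ker\mathcal E_G$, for all $z\in G$ and all permutations $\pi$ of $G$. Because the dimension is finite,

$$\|h_z(1-V_\pi)\xi\|^2\lesssim\langle\xi,\mathcal E_G\xi\rangle .\tag{5}$$

If $\pi=\pi_k\cdots\pi_1$ and $z_i=\pi_iz_{i-1}$, telescoping gives

$$\|h_{z_k}(1-V_\pi)\xi\|\le\sum_i\|h_{z_i}(1-V_{\pi_i})\xi\|.\tag{6}$$

Join $x$ and $y$ by an L-shaped path, with contents $\circ\,\alpha_1\dots\alpha_r$, where $\circ$ is the hole. The transposition of the endpoints can be carried out in three passes:

$$\circ\,\alpha_1\dots\alpha_r\ \to\ \alpha_1\dots\alpha_r\,\circ\ \to\ \alpha_r\circ\alpha_1\dots\alpha_{r-1}\ \to\ \alpha_r\,\alpha_1\dots\alpha_{r-1}\,\circ .$$

Each of the $O(R)$ steps permutes at most three consecutive sites, one of which is the hole. These sites lie in a $2\times3$ or $3\times2$ block of $\Gamma$. Each block is used $O(R^3)$ times in total, over all pairs $x,y$. The claim follows from (5), (6) and the Schwarz inequality. ∎

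Next we reduce the spectrum to a problem with one hole. Put

$$\lambda=\max(\Omega,\epsilon^{2/7}),\qquad \hat g(\omega)=\frac{\sin^2(\omega/\lambda)}{(\omega/\lambda)^2}=\int g(\tau)e^{-i\omega\tau}d\tau .$$

The function $g$ is nonnegative, has integral 1, and vanishes for $|\tau|>2/\lambda$. Also $\hat g\gtrsim1$ on $[-\Omega,\Omega]$.

We use the Lieb–Robinson bound $\|\{c_x(\tau),c_0^\dagger\}\|\lesssim e^{v|\tau|-|x|}$, together with the corresponding bound on truncating the dynamics to a finite region [12]. On-site terms do not affect these bounds, so $v$ is independent of $U$ and $\mu$.

Choose an integer $n$ between $4v/\lambda$ and $8v/\lambda$. Let $\Lambda\subset B$ be concentric squares of sides $2n$ and $6n$, so that $|B|/U\lesssim\lambda^{3/2}$. Let $\Pi$ project onto the states in which every site of $B$ is singly occupied. For a normalized $f$ supported in $\Lambda$, put $c(f)=\sum_xf_xc_x$. Let $A_f$ be the spectral measure of $\langle\{c(f)(\tau),c(f)^\dagger\}\rangle$.

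**Lemma 3.** *If $E+\mu\le U/2$, then*

$$\int\hat g(\omega-E)A_f(\omega)\,d\omega=\big\langle\Pi\,c(f)^\dagger\,\hat g(K_B+E)\,c(f)\,\Pi\big\rangle+O(\sqrt\lambda).$$

*Proof.* The left side is $\int g(\tau)e^{iE\tau}\langle\{c(f)(\tau),c(f)^\dagger\}\rangle\,d\tau$. Replacing the dynamics by that of $K_B$ costs $O(\lambda)$. Since $\langle1-\Pi\rangle\lesssim\epsilon|B|$, inserting $\Pi$ on both sides costs $O(\sqrt\epsilon/\lambda)$.

Write $Y=\sum_{b\subset B}Y_b$, and similarly $Y^\pm$. On states with at most two holes and one doublon, $Y$ and $Y^\pm$ have norms $O(|B|^{1/2})$. This is Schur's test, since a pair can be created in $O(|B|)$ ways and annihilated in $O(1)$ ways. We also have the exact identity

$$K_B(1-Y^+/U)\Pi=-YY^+\Pi/U .$$

For $|\tau|\le2/\lambda$ it gives

$$\|(e^{-i\tau K_B}-1)\Pi\|\lesssim\big(|B|^{1/2}+|\tau||B|\big)/U\lesssim\sqrt\lambda .$$

Dropping the propagators next to $\Pi$ leaves the stated term plus $\langle\Pi c(f)\hat g(K_B-E)c(f)^\dagger\Pi\rangle$. With one extra electron in $B$ there is at least one doublon, and (1) gives $K_B-E\ge3$. The additional term is therefore $O(\lambda^2)$. ∎

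**Proof of Theorem 2.** We first localize. Let $w(\mathbf p)=\int\hat gA(\mathbf p,\omega)\,d\omega$, so that $W\lesssim w$. By the Lieb–Robinson bound, the Fourier coefficients of $w$ with $|x|_\infty>n$ have absolute sum $O(\lambda)$.

Let $\varphi_k(j)=(1-|j|/k)_+$. Multiplying the coefficients by $\varphi_k(x_1)$ convolves $w$ with a Fejér kernel, and so preserves positivity. The function $2\varphi_{2n}-\varphi_n$ lies in $[0,1]$ and equals 1 on $[-n,n]$. We discard its negative term, once for each coordinate, and obtain

$$w(\mathbf p)\le4\int\hat gA_f\,d\omega+O(\lambda),\qquad f_x=\frac{e^{-i\mathbf p\cdot x}}{2n}\quad(x\in\Lambda).$$

By Lemma 3 it remains to bound $\langle\Pi c(f)^\dagger\hat g(K_B)c(f)\Pi\rangle$.

Suppose that $X$ maps the range of $\Pi$ to states with one hole and no doublon in $B$. Then

$$\|\hat g(K_B)^{1/2}X\Pi\|=\sup_\chi\|\Pi X^\dagger\xi\| .$$

Here $\chi$ is a unit vector with $|B|-1$ electrons, and $\xi$ is the doublon-free component of $\hat g(K_B)^{1/2}\chi$. This $\xi$ has exactly one hole, and $\|\xi\|\le1$. The $\mathcal D_b$ conserve doublons, and $|\omega|\hat g(\omega)\le\lambda$. Hence (1) and (2) give

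$$\langle\xi,\mathcal E_B\xi\rangle\lesssim\kappa:=\lambda+\sqrt T .\tag{7}$$

The bracket in the theorem is comparable to $\sqrt\kappa$.

For the first alternative, recall that $\mathbf Q$ has been moved to $0$. We may assume $|\mathbf p|\ge\sqrt\kappa$. Put $R=3+\lfloor(|\mathbf p|\sqrt\kappa)^{-1/2}\rfloor$, so that $R\lesssim\lambda^{-1/2}$. Let $\theta(x)=\varphi_R(x_1)\varphi_R(x_2)$. It satisfies $\sum\theta=R^2$ and $|\hat\theta(\mathbf p)|\lesssim|\mathbf p|^{-2}$. For $z\in\Lambda$, let $\theta^z$ be its translate by $z$, with support $\Gamma_z$, and put

$$J_z(\mathbf p)=\sum_\sigma\Big\|\sum_x\theta^z_xe^{i\mathbf p\cdot x}a_{x\sigma}\xi\Big\|^2 .$$

Since there is only one hole, (3), (4) and Lemma 2 give

$$\begin{aligned}J_z(\mathbf p)+J_z(-\mathbf p)&=2\sum_x(\theta^z_x)^2\rho_x+\sum_{x,y}\theta^z_x\theta^z_y\cos\big(\mathbf p\cdot(x-y)\big)\big[\rho_x+\rho_y-F(x,y)\big]\\&\lesssim|\mathbf p|^{-2}\sum_{x\in\Gamma_z}\rho_x+R^4\langle\xi,\mathcal E_{\Gamma_z}\xi\rangle .\end{aligned}$$

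The function $R^{-2}\sum_{z\in\Lambda}\theta^z$ lies in $[0,1]$. It equals the indicator of $\Lambda$ except within distance $R$ of the boundary. Using $\Pi c_x^\dagger=\Pi a_x$, (3), the Schwarz inequality and (7), we find

$$\|\Pi c(f)^\dagger\xi\|^2\lesssim\frac Rn+\frac1{R^4}\sum_{z\in\Lambda}J_z(\mathbf p)\lesssim\frac Rn+\frac1{R^2|\mathbf p|^2}+R^2\kappa\lesssim\frac{\sqrt\kappa}{|\mathbf p|}.$$

For the second alternative we may assume $(1+S_0)\kappa\le1$. Put $R=3+\lfloor((1+S_0)/\kappa)^{1/4}\rfloor$, and choose $n$ to be a multiple of $R$. Tile $\Lambda$ by $R\times R$ cells $\Gamma$. Let $f_\Gamma$ be the restriction of $f$ to $\Gamma$, and let $\Gamma'$ be the cell to the right of $\Gamma$. Define

$$m_\Gamma=R^{-4}\sum_{y,z\in\Gamma'}(2V_{yz}-1),\qquad X=\sum_\Gamma c(f_\Gamma)\,m_\Gamma .$$

On the range of $\Pi$ we have $m_\Gamma=4R^{-4}|\sum_{y\in\Gamma'}\mathbf S_y|^2-2R^{-2}$. Since $\|m_\Gamma\|\le3$, it follows that $\langle\Pi m_\Gamma^2\Pi\rangle\lesssim(1+S_0)/R^2$.

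Split $X$ into two sums, over alternate columns of cells. For each sum, the anticommutator with its adjoint is $\sum\|f_\Gamma\|^2m_\Gamma^2$. Hence

$$\langle\Pi X^\dagger X\Pi\rangle\lesssim(1+S_0)/R^2 .$$

For the remainder $c(f)-X$, the Schwarz inequality gives

$$\|\Pi(c(f)-X)^\dagger\xi\|^2\le\sum_\Gamma\sum_{x\in\Gamma}\|h_x(1-m_\Gamma)\xi\|^2 .$$

The successive transpositions $(xy)$, $(yz)$, $(zx)$ carry a hole from $x$ back to $x$, and their product is $(yz)$. By (6),

$$\|h_x(1-V_{yz})\xi\|^2\le3\big[F(x,y)+F(y,z)+F(z,x)\big].$$

Lemma 2, applied to each $\Gamma\cup\Gamma'$, now bounds the remainder by $O(R^2\kappa)$. Both contributions are $O(\sqrt{(1+S_0)\kappa})$. ∎

**Proof of Theorem 3.** At $T=0$ we have $K\ge0$. Let $P$ be its spectral projection for $[0,\Omega]$. Put $M=\|h_xP\|$ and $D=\|d_xP\|$, which do not depend on $x$. Since $c_0=h_0c_0+c_0d_0$,

$$N(0,\Omega)=\|Pc_0\psi\|^2+\|Pc_0^\dagger\psi\|^2\le2(M+D)^2 .\tag{8}$$

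It therefore suffices to bound the density of holes and doublons in every state of low total energy. Let $\xi=P\xi$ be a unit vector. For a local operator $X$,

$$0\le\langle X\xi,KX\xi\rangle=\langle\xi,X^\dagger[K,X]\xi\rangle+\langle X\xi,XK\xi\rangle .\tag{9}$$

The vector $K\xi$ is again in the range of $P$, and its norm is at most $\Omega$.

For $X=c_{x\uparrow}d_x$ we have $X^\dagger[K,X]=-(U-\mu)d_x-d_x\sum_{b\ni x}Y_b$. Then (9) gives $(U/2-\Omega)D^2\le8D$, so $D\lesssim1/U$.

For $X=a_{x\uparrow}$ we have

$$X^\dagger[K,X]=-\mu h_x-h_x\sum_{b\ni x}Y_b=-\mu h_x+\sum_{y\sim x}\big(h_xs_yV_{xy}-h_xd_yY^+_{xy}\big).\tag{10}$$

The terms containing $Y^+$ contribute at most $8D$ in absolute value. Also $\langle\xi,\mathcal D_{xy}\xi\rangle=\rho_x+\rho_y-2\,{\rm Re}\langle\xi,h_xs_yV_{xy}\xi\rangle$. With $\nabla^2$ the lattice Laplacian, (9) becomes

$$q_x:=\sum_{b\ni x}\langle\xi,\mathcal D_b\xi\rangle\le(\nabla^2\rho)_x+\zeta,\qquad \zeta=2(\Delta+\Omega)M^2+C_0/U,\tag{11}$$

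where $C_0$ is a constant.

Choose $\xi$ with $\rho_0\ge M^2-\zeta$. Let $p_\tau=e^{\tau\nabla^2}\delta_0$ be the heat kernel. Differentiating $\sum_xp_\tau(x)(M^2-\rho_x)$ and using (11) gives

$$\sum_xp_\tau(x)(M^2-\rho_x)+\int_0^\tau\sum_xp_{\tau'}(x)\,q_x\,d\tau'\le\zeta(1+\tau).$$

Every term on the left is nonnegative. Let $\Gamma=[-R,R]^2$ with $R\ge1$. For $R^2\le\tau\le2R^2$ we have $p_\tau\gtrsim R^{-2}$ on $\Gamma$. Since $D^2\lesssim\zeta$, it follows that

$$\sum_{x\in\Gamma}(M^2-\rho_x)\lesssim R^4\zeta,\qquad \langle\xi,\mathcal E_\Gamma\xi\rangle\lesssim R^2\zeta .\tag{12}$$

We now use the Pauli bound in (3). For $x\ne y$,

$${\rm Re}\langle\xi,h_xs_yV_{xy}\xi\rangle\ge{\rm Re}\langle\xi,h_xV_{xy}\xi\rangle-D^2 .$$

This holds because $h_xh_yV_{xy}=-h_xh_y\le0$ and $|\langle\xi,h_xd_yV_{xy}\xi\rangle|\le D^2$. By (3), (4), Lemma 2 and (12),

$$2|\Gamma|\ge\sum_\sigma\Big\|\sum_{x\in\Gamma}a_{x\sigma}\xi\Big\|^2\ge|\Gamma|\sum_{x\in\Gamma}\rho_x-\frac12\sum_{x,y\in\Gamma}F(x,y)-|\Gamma|^2D^2\ge|\Gamma|^2M^2-O(R^6\zeta).$$

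Hence

$$M^2\lesssim R^{-2}+R^2\big[(\Delta+\Omega)M^2+1/U\big].$$

Take $R^{-2}$ to be a sufficiently large constant multiple of $\Delta+\Omega+U^{-1/2}$. The term proportional to $M^2$ can then be absorbed on the left, and $M^2\lesssim\Delta+\Omega+U^{-1/2}$. With (2) and (8), this is the upper bound.

For sharpness, let $\delta\ge U^{-1/2}$. The vector $a_{0\sigma}\psi$ has squared norm $\langle h_0\rangle\ge\delta$. By (10), which holds for either spin, its mean energy is at most $\Delta+8D/\delta\lesssim\delta$. Markov's inequality puts half of its weight below $\Omega=C\delta$. Thus $\|Pc_0^\dagger\psi\|\ge\sqrt{\delta/2}-D$, where $D\lesssim\delta^2$. ∎

**Proof of Theorem 4.** Let $\Gamma\subset\Lambda$ be a square of side $L$, with $3\le L\lesssim\ln(1/\lambda)$. Let $\mathcal H$ be the space of states on $\Gamma$ with one hole and no doublon. Its dimension is $L^22^{L^2-1}$. Let $k$ be the hopping operator on $\mathcal H$.

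Suppose that $\phi\in\mathcal H$ has its hole in the interior of $\Gamma$. The component of $(k+\mu+E)\phi$ with the hole at $x+(1,0)$ determines the component of $\phi$ with the hole at $x$, in terms of components further to the right. Induction over columns gives

$$\|\phi\|\le e^{O(L)}\|(k+\mu+E)\phi\| .$$

Let $\mathcal P$ project onto the images of all such $\phi$. The map is injective, so ${\rm tr}(1-\mathcal P)\le(4/L)\dim\mathcal H$.

Extend $\phi$ by singly occupied sites to all of $B$. Then

$$(k+\mu+E)\phi=(K_B+E)\big(\phi-Y^+\phi/U\big)+(\mu+E+Y)Y^+\phi/U .$$

We have $|\omega|\hat g(\omega)^{1/2}\le\lambda$ and $|B|/U\lesssim\lambda$. Applying $\hat g(K_B+E)^{1/2}$ to this vector therefore leaves a norm $O(\lambda\|\phi\|)$.

Use Lemma 3 for $c_{x\sigma}$, and average over $x\in\Gamma$. With $\Pi_\Gamma$ the projection onto single occupancy of $\Gamma$, this gives

$$N(E,\Omega)\lesssim\langle\mathcal M\rangle+\lambda^2e^{O(L)}+\sqrt\lambda,\qquad \mathcal M=L^{-2}\sum_{x\in\Gamma,\sigma}\Pi_\Gamma c^\dagger_{x\sigma}(1-\mathcal P)c_{x\sigma}\Pi_\Gamma .$$

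Here $0\le\mathcal M\le\Pi_\Gamma$. Since $\sum_{x,\sigma}c_{x\sigma}\Pi_\Gamma c^\dagger_{x\sigma}=2$ on $\mathcal H$, we also have ${\rm tr}\,\mathcal M\le(4/L)2^{L^2}$.

The entropy of the state restricted to $\Gamma$ is at least $L^2\mathfrak s$, by subadditivity [9]. Let $\mathcal N=\sum_{x\in\Gamma}(h_x+d_x)$. The Gibbs variational principle gives

$$L^2\mathfrak s+\langle\mathcal M\rangle+\langle\mathcal N\rangle\ln\epsilon\le\ln{\rm tr}\big(e^{\mathcal M}\epsilon^{\mathcal N}\big)\le L^2\ln2+7/L+L^2\epsilon .$$

Since $\langle\mathcal N\rangle\lesssim L^2\epsilon$ and $L\lesssim\ln(1/\epsilon)$, it follows that

$$\langle\mathcal M\rangle\lesssim1/L+L^2(\ln2-\mathfrak s)_+ .$$

Take $L$ to be the integer part of $\min\{(\ln2-\mathfrak s)_+^{-1/3},\,c\ln(1/\lambda)\}$, where $c$ is a small constant. If this is less than 3, the theorem is trivial. The final assertion is part of Lemma 1. ∎

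In summary, the slow spin fluctuations and the strong one-electron renormalization reported in [1] are exact properties of the infinite system at small doping and large $U/t$. The results do not prove the AF sign of the correlations. The constants have not been evaluated, so they give no numbers at $U=8t$ and $\delta=1/8$. The linear dependence on $\delta$ in Theorem 3 is sharp, but we do not expect the exponent $1/7$ to be. The bound $\sqrt{t/U}$ also falls short of the $t/U$ predicted in [4].

## Acknowledgments

Several ideas used here come from earlier work. The trial state behind (2) follows the phase-separation arguments of [13], and the removal of virtual pairs follows Harris and Lange [5]. Lemma 2 combines Nagaoka's connectivity condition with the path method of [14]. Inequality (11) is a lattice analogue of the Hoffmann-Ostenhof inequality [15]. The dimension count in Theorem 4 adapts [16] to the one-hole operator studied in [17].
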